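\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Analytic shift and exponential rigidity in $N$-dimensional reaction-diffusion equations of bistable type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spreading solutions of the bistable equation $\partial_tu=\Delta u+f(u)$ in $\RR^N$ with compactly supported data are known to approach a logarithmically delayed travelling wave, shifted by a Lipschitz function $s^\infty$ of the direction. We prove that $s^\infty$ is real analytic, although $f$ is only smooth, and that $u$ has an expansion to all orders whose terms are determined by $s^\infty$. Two solutions whose shifts agree on a set of directions of positive measure converge to each other exponentially fast, uniformly in $\RR^N$, and we find the optimal exponent. Finally, for nearly balanced cubic nonlinearities, we construct non-radial compactly supported data whose shift is constant. This answers a question of Roquejoffre and Roussier-Michon in the negative.
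\end{abstract}

\section{Introduction}

\subsection{Question under study}

Let $N\geq2$. We consider the problem
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u)\quad(t>0,\ x\in\RR^N),\qquad u(0,x)=u_0(x),
\end{equation}
where $f\in C^\infty([0,1])$ vanishes at $0$, $\theta\in(0,1)$ and $1$, and
$$
f<0\hbox{ on }(0,\theta),\quad f>0\hbox{ on }(\theta,1),\quad f'(0)<0,\quad f'(1)<0,\quad\int_0^1f>0.
$$
There is a unique speed $c>0$ for which
$$
U''+cU'+f(U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0
$$
has a solution. This solution satisfies $U'<0$ and is unique up to translation \cite{FM}. We fix the translation by $\int ze^{cz}U'(z)^2dz=0$. A datum $u_0$ is called \emph{admissible} if
$$
\un_{B_{R_1}}\leq u_0\leq\un_{B_{R_2}}
$$
for some $R_2>R_1$, with $R_1$ large enough for spreading to occur \cite{AW}. We write $r=|x|$ and $\Theta=x/|x|$.

Roquejoffre and Roussier-Michon \cite[Theorem 1.1]{RR} proved that, for every admissible datum, there is a Lipschitz function $s^\infty$ on $\Sp$ such that
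\begin{equation}\label{known}
\lim_{t\to+\infty}\ \sup_{x\neq0}\Big|u(t,x)-U\Big(r-ct+\frac{N-1}c\ln t+s^\infty(\Theta)\Big)\Big|=0.
\end{equation}
We call $s^\infty$ the \emph{shift} of $u$. Section 5 of \cite{RR} asks how regular it is, whether the asymptotics can be continued down to exponentially small terms, and whether every non-radial datum has a non-constant shift. These three questions are the subject of the present paper.

Set $k=(N-1)/c$ and define $R(t)>k$ by $R+k\ln((R-k)/c)=ct$. Then
$$
\dot R=c-\frac{N-1}R,\qquad R(t)=ct-k\ln t+O\Big(\frac{\ln t}t\Big).
$$

\begin{theorem}\label{thm1}
Let $u_0$ be admissible. Then $s^\infty$ is real analytic on $\Sp$. Moreover, with $y=r-R(t)+s^\infty(\Theta)$, we have for every $n\geq0$
\begin{equation}\label{expansion}
u(t,x)=U(y)+\sum_{j=1}^n\frac{u_j(y,\Theta)}{R(t)^j}+O(t^{-n-1}),\quad\hbox{uniformly in }x\neq0.
\end{equation}
Each $u_j$ is a finite sum of products of an exponentially decaying function of $y$ by a polynomial in $s^\infty$ and its derivatives. These functions and polynomials depend only on $f$ and $N$. The first term is $u_1=-h_1(\Theta)U'(y)$, where
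\begin{equation}\label{h1}
h_1=\frac{\Delta_\Theta s^\infty+(N-1)s^\infty}c-\frac{|\nabla_\Theta s^\infty|^2}2.
\end{equation}
\end{theorem}

The shift also determines the solution beyond all orders. The operator
$$
H=-\frac{d^2}{dy^2}+\frac{c^2}4-f'(U)
$$
on $L^2(\RR)$ is nonnegative, and $0$ is a simple isolated eigenvalue. Let $\mu>0$ be the bottom of the rest of its spectrum, and set
$$
\gamma_*=\min(\mu,|f'(1)|).
$$

\begin{theorem}\label{thm2}
Let $u$ and $\tilde u$ be solutions with admissible data, whose shifts coincide on a subset of $\Sp$ of positive measure. Then, for every $\gamma<\gamma_*$, there is $C$ such that
$$
\|u(t,\cdot)-\tilde u(t,\cdot)\|_{L^\infty(\RR^N)}\leq Ce^{-\gamma t}\quad\hbox{for all }t\geq0.
$$
The exponent is optimal: for every $f$ and $N$, there are two such solutions for which $t^{-1}\ln\|u(t,\cdot)-\tilde u(t,\cdot)\|_\infty\to-\gamma_*$.
\end{theorem}

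In particular, if $s^\infty$ is constant on an open set, then $u$ differs from each of its rotations by an exponentially small amount. Our last result shows that this can happen without $u$ being radial. Indeed, for a suitable radial datum, any small perturbation placed in one annulus can be hidden by a correction placed in the next one.

\begin{theorem}\label{thm3}
There is $\theta_0<1/2$ with the following property. Let $f(u)=u(u-\theta)(1-u)$ with $\theta_0<\theta<1/2$, let $R_1$ be large enough for spreading, $R_2=R_1+2$, and
$$
\bar u_0=\un_{B_{R_1}}+\tfrac12\un_{B_{R_2}\setminus B_{R_1}}.
$$
For every $v_0\in C_c^\infty(\{R_1<r<R_1+1\})$ that is small enough in $C^{2N+2}$, there is $\alpha\in C(\Sp)$ such that
$$
u_0=\bar u_0+v_0+\alpha(\Theta)\un_{B_{R_2}\setminus B_{R_1+1}}
$$
is admissible and has the same constant shift as $\bar u_0$. Hence, in every dimension $N\geq2$, some admissible data that are not spherically symmetric about any point have a constant shift.
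\end{theorem}

\subsection{Relation to existing works}

For $N=1$, Fife and McLeod \cite{FM} proved exponential convergence to a travelling wave. In that case two solutions with the same shift are exponentially close because each of them is close to the wave. This reason is not available for $N\geq2$, where the angular modes relax only algebraically.

In several dimensions, the spreading speed goes back to Aronson and Weinberger \cite{AW}, and the logarithmic delay to Uchiyama \cite{U}. The reflection argument of Jones \cite{J} shows that the level sets stay at bounded distance from spheres; see Rossi \cite{Ro} for a quantitative version, and Matano, Mori and Nara \cite{MMN} for anisotropic equations. Yagisita \cite{Y} and Roussier \cite{Rou} studied nearly radial solutions and found that the shift need not be constant. According to \cite[Section 5]{RR}, a non-constant shift is generic among such solutions. Theorem \ref{thm3} shows that exceptions exist.

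The closest result to ours is \eqref{known}, which we use as our starting point. Its counterparts for the Fisher-KPP equation \cite{RRR} and for nonlinear Stefan problems \cite{LZ} also give a Lipschitz shift and an $o(1)$ error. An expansion to all orders for one-dimensional Fisher-KPP fronts is due to Graham \cite{G}.

Several of our tools are classical. Taking the value of the solution as an independent variable, so as to obtain analytic level sets from a non-analytic nonlinearity, is a device used for water waves in \cite{CE}. Exponential weights on the spectrum of the Laplacian come from Foias and Temam \cite{FT}. The weighted estimate of Section \ref{s5} is in the tradition of Agmon and Nirenberg \cite{AN}, and the determinant used there is that of Karlin and McGregor \cite{KM}.

\subsection{Strategy of the proofs, organisation of the paper}

In Section \ref{s2} we write $u=U(\phi)$ and bound all the angular derivatives of $\phi$ in a region of width proportional to $t$ around the front. We then derive the equation of the level sets, in which $f$ appears only through a coefficient. The expansion follows in Section \ref{s3}.

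Section \ref{s4} proves analyticity. The spherical harmonics of degree $\ell$ are given the weight $e^{\sigma\ell}$, truncated according to the distance to the boundary of the region.

Section \ref{s5} proves Theorem \ref{thm2}. By \eqref{expansion}, the difference of two solutions with the same shift decays faster than any power of $t$. A Carleman estimate at $t=+\infty$ turns this into exponential decay.

Theorem \ref{thm3} is a control problem with one condition for each spherical harmonic. We solve it in Section \ref{s6}, where the difficulty is to obtain bounds that are uniform in the degree. Section \ref{s7} contains some remarks.

\section{Angular derivatives and preparation of the equations}\label{s2}

Throughout, $\jp z=(1+z^2)^{1/2}$ and $T$ is a large time. The letter $X$ stands for any of the fields $x_i\partial_j-x_j\partial_i$ with $i<j$, and $X^n$ for any product of $n$ of them. They commute with $\Delta$ and $\partial_r$, and
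$$
\Delta_\Theta=\sum_XXX,\qquad|\nabla_\Theta v|^2=\sum_X(Xv)^2 .
$$
We extend $f$ smoothly to $\RR$, and fix $\nu>0$ such that $f'\leq-2\nu$ near $0$ and near $1$.

\subsection{One-dimensional barriers}

Set
$$
g=U''/U',\qquad b=c+2g,\qquad\cL v=v''+bv',\qquad\cM v=(v'+bv)'=\cL v+b'v.
$$
The standard asymptotics of $U$ give
$$
b(+\infty)=-\sqrt{c^2-4f'(0)}<-c,\qquad b(-\infty)=\sqrt{c^2-4f'(1)}>c.
$$
Also, for some small $\kappa\in(0,c)$, each $g^{(j)}$ with $j\geq1$ is $O(e^{-\kappa|z|})$. Let $\varpi$ be the probability density proportional to $e^{cz}U'^2$, so that $\varpi'=b\varpi$.

Let $w$ be either $\jp z^p$ with $p\geq0$, or $\cosh\kappa z$. Let $\beta$ be the primitive of $w$ with $\int\beta\varpi=0$, and put $m=\varpi^{-1}\int_z^\infty\beta\varpi$. Then $m>0$ and $\cM m=-w$. Denoting these functions by $m_p$ and $m_*$, we have
\begin{equation}\label{m}
\cM m_p=-\jp z^p,\quad m_p\asymp\jp z^{p+1},\qquad\cM m_*=-\cosh\kappa z,\quad m_*\asymp\cosh\kappa z.
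\end{equation}
Moreover $|m_0'|+|m_0''|\leq C$ and $|m_*'|+|m_*''|\leq C\cosh\kappa z$.

\subsection{The phase}

For $t>0$ we have $0<u<1$, so we may set $\phi=U^{-1}(u)$. For any function $\Phi$,
$$
(\partial_t-\Delta)U(\Phi)-f(U(\Phi))=U'(\Phi)\,\mathcal N[\Phi],\qquad\mathcal N[\Phi]=\Phi_t-\Delta\Phi+c-g(\Phi)(|\nabla\Phi|^2-1).
$$
Thus $\mathcal N[\phi]=0$. Let $\xi=r-R(t)$ and $D_\delta=\{t\geq T,\ |\xi|\leq\delta t\}$.

\begin{lemma}\label{phase}
For large $t$ we have
\begin{equation}\label{tails}
|u-\un_{\{\xi<0\}}|\leq C(e^{-\nu t}+e^{-\kappa|\xi|}).
\end{equation}
For every $\e>0$ there are $\delta,T>0$ such that, in $D_\delta$, we have $|\nabla\phi-\Theta|\leq\e$, and the functions $\phi-\xi$, $X\phi$ and each derivative of $\phi$ in $(t,x)$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{known}, if $M$ and $T$ are large, then $|u-\un_{\{\xi<0\}}|$ is a subsolution of $\partial_t-\Delta+2\nu$ in $\{t\geq T,\ |\xi|\geq M\}$. For $\kappa$ small, $e^{-\nu(t-T)}+e^{-\kappa(\xi-M)}$ is a supersolution in $\{\xi\geq M\}$, and $e^{-\nu(t-T)}+e^{\kappa(\jp r-R+M)}$ is one in $\{\xi\leq-M\}$. This gives \eqref{tails}.

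Choose a smooth function $s_\e$ with $|s_\e-s^\infty|\leq\e$, and let
$$
\Phi_\pm=\xi+s_\e(\Theta)\pm(2\e+K|\xi|/t).
$$
If $M$ is large, then in $\{M\leq|\xi|\leq ct/4\}$ we have $-b(\Phi_\pm)\,\mathrm{sgn}\,\xi\geq c$ and
$$
\pm\mathcal N[\Phi_\pm]=\frac Kt\Big(|b(\Phi_\pm)|-\frac{|\xi|}t\Big)\pm(N-1)\Big(\frac1R-\frac1r\Big)+O(t^{-2}).
$$
This is positive for large $t$, with $K$ depending only on $N$ and $c$. On $|\xi|=M$, \eqref{known} gives $\Phi_-\leq\phi\leq\Phi_+$ for large $t$. On $|\xi|=ct/4$, the differences $u-U(\Phi_\pm)$ are $O(e^{-\nu't})$ for some $\nu'\in(0,\nu]$, by \eqref{tails}. Since $f'\leq-2\nu$ at the values involved, the maximum principle gives, in this region,
$$
U(\Phi_+)-Ce^{-\nu't}\leq u\leq U(\Phi_-)+Ce^{-\nu't}.
$$
Now $|U'(z)|\geq C^{-1}e^{-C|z|}$. Therefore $|\phi-\xi-s^\infty|\leq5\e$ in $D_{2\delta}$, if $\delta$ is small and $T$ is large.

Consider a unit cylinder around a point $(t_0,r_0\Theta_0)$ of $D_\delta$. There, $\phi$ is within $6\e$ of an affine function $l=x\cdot\Theta_0-ct+\hbox{const}$. The difference $u-U(l)$ solves a linear equation whose coefficient has bounded derivatives, and its size is at most $C\e|U'(l)|$. Interior estimates give the same bound for its derivatives. Since $|(U^{-1})^{(j)}(U(z))|\leq C_j|U'(z)|^{-j}$, the derivatives of $\phi-l$ are $O(\e)$.

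Finally, reflection across hyperplanes \cite{J} shows that $\partial_eu(t,x)\leq0$ whenever $|e|=1$ and $x\cdot e\geq R_2$. Taking all $e$ with $x\cdot e=R_2$, we get $|\nabla_\Theta\phi|\leq2R_2\phi_r$ for $r\geq2R_2$. So $X\phi$ is bounded.
\end{proof}

\subsection{Bounds on all the angular derivatives}

Set $q=\phi_r-1$ and
$$
P=|\nabla\phi|^2-1=q(2+q)+r^{-2}|\nabla_\Theta\phi|^2,\qquad\cP=\partial_t-\Delta-2g(\phi)\nabla\phi\cdot\nabla.
$$
Differentiating $\mathcal N[\phi]=0$, and writing $g$, $g'$ for $g(\phi)$, $g'(\phi)$, we find
\begin{align}
\cP X\phi&=g'P\,X\phi,\label{eqX}\\
\cP q-g'(1+q)(2+q)q&=\frac{1+q}{r^2}\big(g'|\nabla_\Theta\phi|^2-N+1\big)-\frac2{r^3}\big(\Delta_\Theta\phi+g|\nabla_\Theta\phi|^2\big).\label{eqq}
\end{align}

\begin{lemma}\label{linear}
There is $\e_0>0$, depending only on $f$, with the following property. Assume that $\delta\leq\e_0$, that $T$ is large, and that $|P|\leq\e_0$ and $|\phi-\xi|\leq C$ in $D_\delta$. Let $v$ be smooth and bounded by a power of $t$ in $D_\delta$, and let $a\in[0,1]$. Then, in every $D_{\delta'}$ with $\delta'<\delta$:

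(i) if $|A-b'(\phi)|\leq\e_0/\jp\phi$ and $|\cP v-Av|\leq Ct^{a-2}$, then $|v|\leq C'\jp\xi t^{a-2}$;

(ii) if $\cP v\leq Ct^{a-2}$, then $v\leq C't^{1/2}$, and even $v\leq C'$ when $a\leq1/2$.
\end{lemma}

\begin{proof}
For any function $m$ we have $\cP[m(\phi)]=-\cL m-P(m''+gm')$. Fix $\delta''\in(\delta',\delta)$ and let $B=e^{-\kappa\delta''t}m_*(\phi)$. By \eqref{m}, if $\e_0$ is small, then
$$
(\cP-A)\big(t^{a-2}m_0(\phi)\big)\geq\tfrac12t^{a-2},\qquad(\cP-A)B\geq0,\qquad\cP B\geq-Ce^{-\kappa\delta''t}.
$$
The function $B$ is exponentially large on $|\xi|=\delta t$ and exponentially small in $D_{\delta'}$. For (i), compare $\pm v$ with a multiple of $t^{a-2}m_0(\phi)+B$. For (ii), compare $v$ with a multiple of $t^{1/2}+B$, or of $2-t^{-1/2}+B$.
\end{proof}

We write $v=\cO(w)$ if, in every $D_{\delta'}$ with $\delta'<\delta$, the function $v$ and each of its derivatives in $(t,x)$ is bounded by a multiple of $w$. Note that $v=\cO(w)$ implies $Xv=\cO(tw)$.

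\begin{proposition}\label{smooth}
There are $\delta,T>0$ such that, for all $n\geq0$,
\begin{equation}\label{Hn}
X^{n+1}\phi=\cO(1),\qquad X^nq=\cO(\jp\xi t^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
Take $\e$ small in Lemma \ref{phase}. Interior estimates for \eqref{eqX} give $X\phi=\cO(1)$. The right-hand side of \eqref{eqq} is then $\cO(t^{-2})$. Lemma \ref{linear}(i) with $A=g'(1+q)(2+q)$, followed by interior estimates, gives $q=\cO(\jp\xi t^{-2})$. This is \eqref{Hn} for $n=0$. We now decrease $\delta$ and increase $T$, once and for all, so that
$$
A_1=g'(2+6q+3q^2)+2gq_r
$$
satisfies the assumption of Lemma \ref{linear}(i).

Let $n\geq1$, and assume \eqref{Hn} up to order $n-1$. Then $X^nq=\partial_rX^n\phi=\cO(1)$, and
\begin{equation}\label{a}
X^{n+1}\phi=\cO(t^a)
\end{equation}
holds with $a=1$. Suppose that \eqref{a} holds for some $a\in[0,1]$, and apply $X^n$ to \eqref{eqq}. The right-hand side gives $\cO(t^{a-2})$. On the left-hand side, the terms in which a field falls on $g$ or $g'$ contain a factor $\cO(e^{-\kappa|\xi|})$ and a factor $\cO(\jp\xi t^{-2})$. The remaining transport terms are
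$$
\nabla X^j\phi\cdot\nabla X^{n-j}q=X^jq\;\partial_rX^{n-j}q+r^{-2}\nabla_\Theta X^j\phi\cdot\nabla_\Theta X^{n-j}q,\qquad1\leq j\leq n.
$$
They are $\cO(t^{a-2})$, except for $q_rX^nq$, which we have included in $A_1$. Hence $(\cP-A_1)X^nq=\cO(t^{a-2})$, and Lemma \ref{linear}(i) gives
\begin{equation}\label{qa}
X^nq=\cO(\jp\xi t^{a-2}).
\end{equation}

In particular $X^nP=\cO(\jp\xi t^{a-2})$ and $\nabla X^n\phi=\cO(t^{a-1})$, while $\nabla X^j\phi=\cO(t^{-1})$ for $1\leq j<n$. Applying $X^{n+1}$ to $\mathcal N[\phi]=0$, we obtain
$$
\cP X^{n+1}\phi=g\sum\nabla X^j\phi\cdot\nabla X^{n+1-j}\phi+\cO(t^{a-2}),
$$
where the sum runs over the Leibniz terms with $1\leq j\leq n$. If $n\geq2$, this sum is $\cO(t^{a-2})$, and Lemma \ref{linear}(ii) applies to $\pm X^{n+1}\phi$. If $n=1$, it applies to $\pm X^2\phi+\|g\|_\infty\sum_X(X\phi)^2$, because \eqref{eqX} gives
$$
\cP\sum_X(X\phi)^2=-2\sum_X|\nabla X\phi|^2+O(t^{-2}).
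$$
In both cases $\cP X^{n+1}\phi=\cO(1)$, so interior estimates extend the resulting bound to derivatives. Thus \eqref{a} improves from $a=1$ to $a=1/2$, and then to $a=0$. Together with \eqref{qa}, this completes the induction.
\end{proof}

\subsection{The equation of the level sets}

Since $\phi_r$ is close to $1$, there is $\delta_1>0$ such that the relation
$$
u(t,\rho\,\Theta)=U(z),\qquad\rho=R(t)+z+h(t,z,\Theta),
$$
defines a smooth function $h$ for $t\geq T$ and $|z|\leq\delta_1t$. Implicit differentiation and Proposition \ref{smooth} give, for all $i,j,n\geq0$,
\begin{equation}\label{hb}
|\partial_t^iX^nh|\leq C,\qquad|\partial_t^i\partial_z^{j+1}X^nh|\leq C\jp zt^{-2}.
\end{equation}
By \eqref{known}, $h\to-s^\infty$ pointwise, so that $s^\infty$ is smooth. With $Q=\rho^{-2}|\nabla_\Theta h|^2$, the equation $\mathcal N[\phi]=0$ becomes
$$
\rho_t=\frac{(1+Q)\rho_{zz}}{\rho_z^2}-\frac{N-1}\rho+\frac{\Delta_\Theta\rho}{\rho^2}-\frac{2\nabla_\Theta\rho\cdot\nabla_\Theta\rho_z}{\rho^2\rho_z}+c\rho_z+g(z)\Big(\rho_z-\frac{1+Q}{\rho_z}\Big).
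$$
In other words, $h_t-\cL h=F[h]$, where
\begin{equation}\label{eqh}
F[h]=\frac{(N-1)(z+h)}{R\rho}+\frac{\Delta_\Theta h}{\rho^2}-\frac{2\nabla_\Theta h\cdot\nabla_\Theta h_z}{\rho^2(1+h_z)}+\frac{Q-2h_z-h_z^2}{(1+h_z)^2}h_{zz}-g(z)\frac{Q+h_z^2}{1+h_z}.
\end{equation}
This expression is rational in $h$ and its derivatives, whatever $f$ is.

\section{The expansion}\label{s3}

Fix $\beta\in(0,1/2]$, and work in the region $\{t\geq T,\ |z|\leq t^\beta\}$. Let $\cR_i$ be the class of smooth functions $v$ such that each $\partial_z^jX^nv$ is $O(\jp z^pt^{-i})$ for some $p=p(j,n)$.

\begin{lemma}\label{gain}
Let $v\in\cR_0$ tend to $0$ pointwise as $t\to+\infty$. If $v_t-\cL v\in\cR_i$ with $i\geq2$, then $v\in\cR_{i-1}$.
\end{lemma}

\begin{proof}
The function $w=X^nv_z$ satisfies $|w_t-\cM w|\leq C\jp z^pt^{-i}$ for all large $p$. For large $t$, \eqref{m} gives
$$
(\partial_t-\cM)(t^{-i}m_p)\geq\tfrac12\jp z^pt^{-i}.
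$$
If $p$ is large, $t^{-i}m_p$ dominates $w$ on $|z|=t^\beta$. Hence $|w|\leq Ct^{-i}m_p$. Higher derivatives in $z$ are handled by interior estimates where $|z|\leq t^\beta/2$, and by increasing $p$ elsewhere. So $v_z\in\cR_i$. It follows that $\cL v\in\cR_i$ and $v_t\in\cR_i$, and we integrate from $t$ to $+\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{expansion} and \eqref{h1}]
Let $\mathcal E$ be the algebra generated by the functions $X^ns^\infty$ and by the functions of $z$ all of whose derivatives have polynomial growth. Write $\bar\zeta=\int\zeta\varpi\,dz$. Since $\cL v=(\varpi v')'/\varpi$, the equation $\cL v=\zeta$, with $\zeta\in\mathcal E$, has a solution in $\mathcal E$ exactly when $\bar\zeta=0$. It then determines $v-\bar v$.

We look for a formal solution $\sum_{j\geq0}h_jR^{-j}$ of $h_t-\cL h=F[h]$, with $h_j\in\mathcal E$, $h_0=-s^\infty$, and $h_1$ independent of $z$. The terms of order $R^{-j}$, $j\geq2$, give
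$$
-\cL h_j-(j-1)ch_{j-1}+(j-2)(N-1)h_{j-2}=F_j,
$$
where $F_j\in\mathcal E$ depends only on $h_0,\dots,h_{j-2}$. This equation determines first $\bar h_{j-1}$, then $h_j-\bar h_j$. So all the $h_j$ are given by universal formulas. We have
$$
F_2=(N-1)(z-s^\infty)-\Delta_\Theta s^\infty-g|\nabla_\Theta s^\infty|^2,
$$
and $\bar z=0$, $\bar g=-c/2$. This yields \eqref{h1}.

Let $h^n=\sum_{j\leq n}h_jR^{-j}$ with $n\geq1$. Take $\beta$ so small that $h^n-h_0$ and $h^n_z$ tend to $0$ uniformly in the region. Then $h^n_t-\cL h^n-F[h^n]\in\cR_{n+1}$. Both $h_z$ and $h^n_z$ belong to $\cR_2$. Therefore the partial derivatives of \eqref{eqh} with respect to $h$ and its derivatives belong to $\cR_2$ along the segment joining $h$ to $h^n$.

If $v=h-h^n$ belongs to $\cR_i$ with $i<n$, it follows that $v_t-\cL v\in\cR_{i+2}$, and Lemma \ref{gain} gives $v\in\cR_{i+1}$. Starting from $i=0$, we reach $v\in\cR_n$. Applying this with $n+1$ in place of $n$, we get $h-h^n\in\cR_{n+1}$.

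For $|y|\leq t^\beta/2$ we thus have $u=U(z)$, where
$$
y=z+\sum_{j=1}^nh_j(z,\Theta)R^{-j}+O(\jp z^pt^{-n-1}).
$$
We solve for $z$ by iteration and expand $U(z)$ around $y$. The exponential decay of the derivatives of $U$ absorbs the powers of $\jp y$, and \eqref{expansion} follows. For $|y|\geq t^\beta/2$, \eqref{expansion} is a consequence of \eqref{tails}.
\end{proof}

\section{Analyticity of the shift}\label{s4}

\subsection{A product rule}

Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$. The corresponding eigenvalue of $-\Delta_\Theta$ is $\lambda_\ell=\ell(\ell+N-2)$, and the dimension is $d_\ell\leq C(1+\ell)^{N-2}$. We give $\Sp$ its normalised measure. For a function $v$ of $\Theta$ and other variables, put $v_Y=\int vY\,d\Theta$. Given Banach spaces $B=(B_\ell)_{\ell\geq0}$ of functions of the other variables, define
\begin{equation}\label{norm}
\|v\|_B=\sum_{\ell\geq0}(1+\ell)^{2N}\sup\big\{\|v_Y\|_{B_\ell}:\ Y\in\mathcal H_\ell,\ \|Y\|_2=1\big\}.
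\end{equation}

\begin{lemma}\label{product}
Assume that $\|a_1a_2\|_{B'_\ell}\leq K\|a_1\|_{B_j}\|a_2\|_{B_i}$ whenever $i\leq j$ and $\ell\leq i+j$. Then $\|vw\|_{B'}\leq C_NK\|v\|_B\|w\|_B$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider the product of the component $v_j$ of degree $j$ with the component $w_i$ of degree $i\leq j$. Let $(Y_m)$ be an orthonormal basis of $\mathcal H_i$. For a unit $Y\in\mathcal H_\ell$,
$$
(v_jw_i)_Y=\sum_mv_{Z_m}w_{Y_m},
$$
where $Z_m$ is the projection of $YY_m$ on $\mathcal H_j$. We have $\|Z_m\|_2\leq\|Y_m\|_\infty\leq d_i^{1/2}$, and $Z_m=0$ unless $|\ell-j|\leq i$. It remains to note that $1+\ell\leq2(1+j)$ and $(2i+1)d_i^{3/2}\leq C(1+i)^{2N}$.
\end{proof}

\subsection{The weighted estimate}

We choose successively $\delta\leq\delta_1/2$ small, $T\geq1/\delta$ large, and $\sigma\leq1/T$ small compared with $\delta^2$. The constants below do not depend on these choices, nor on $\ell$ or $n$.

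Let $D=\{t\geq T,\ |z|\leq\delta t\}$. For $p=(t,z)\in D$, let $Q_p=(t-1,t)\times(z-\frac12,z+\frac12)$. The space $H^3(Q_p)$ is an algebra and is embedded in $C^1$. For each integer $n\geq0$, define
$$
W_\ell(p)=\exp\big(\sigma\min(\ell,n,\delta t-|z|)\big),\qquad\|a\|_{\ell,n}=\sup_{p\in D}W_\ell(p)\|a\|_{H^3(Q_p)},
$$
and let $\|\cdot\|_n$ be the associated norm \eqref{norm}. Since $W_\ell\leq W_iW_j$ for $\ell\leq i+j$, Lemma \ref{product} shows that $\|vw\|_n\leq C\|v\|_n\|w\|_n$.

We shall estimate the collection of functions
$$
J=\big(h,\ Xh,\ th_z,\ th_{zz},\ t^{-1}\Delta_\Theta h,\ Xh_z\big).
$$
By \eqref{eqh},
\begin{equation}\label{eqG}
h_t-\cL h-\frac{\Delta_\Theta h}{(R+z)^2}=\frac{(N-1)z}{R(R+z)}+\frac G{t^2}.
\end{equation}
Here $G$ is a polynomial in $J$, $(1+h_z)^{-1}$ and $(1+h/(R+z))^{-1}$. Its coefficients are functions of $(t,z)$, bounded together with their derivatives.

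\begin{lemma}\label{weighted}
There is $C_0$ such that $\|J\|_0\leq C_0$ and $\|J\|_n\leq C_0+C_0\delta\|G\|_n$ for all $n$.
\end{lemma}

\begin{proof}
Put $\e_\ell=(1+\ell)^{-2N-2}$. For a unit $Y\in\mathcal H_\ell$ and $v=h_Y$, \eqref{hb} gives
\begin{equation}\label{unw}
\|J_Y\|_{\ell,0}\leq C\e_\ell,\qquad\ell^2|v|\leq C\e_\ell,\qquad|v_z|\leq C\e_\ell\jp zt^{-2}.
\end{equation}
This proves the first claim. It also disposes of the degrees $\ell\leq1/\sigma$, for which $W_\ell\leq e$. Assume then that $\sigma\ell\geq1$, and set $A=\e_\ell+\|G_Y\|_{\ell,n}$. By \eqref{eqG},
$$
(\partial_t-\cL+\Lambda)v=t^{-2}G_Y,\qquad\Lambda=\lambda_\ell(R+z)^{-2}\asymp\ell^2t^{-2}.
$$

{\it Step 1. Pointwise bounds.} The function
$$
Z=e^{-\sigma\min(\ell,n)}+e^{\sigma(\jp z-\delta t)}
$$
is comparable to $1/W_\ell$ in $D$, and $Z\geq1/e$ on the parabolic boundary of $D$. Because of the signs of $b(\pm\infty)$, we have $(\partial_t-\cL)Z\geq0$ for large $|z|$. Hence $(\partial_t-\cL)Z\geq-C\sigma e^{-\sigma\delta t}$ in $D$.

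With $\tau=\delta t/\ell$, we have $Ze^{\sigma\delta t}\geq\max(1,e^{\sigma\ell(\tau-1)})\geq\tau^2/2$. Thus $\Lambda Z\geq C^{-1}\delta^2e^{-\sigma\delta t}$, and the choice of $\sigma$ gives
$$
(\partial_t-\cL+\Lambda)Z\geq\tfrac12\Lambda Z.
$$
By \eqref{unw} and the maximum principle, $|v|\leq CA\ell^{-2}Z$.

Next, $(\partial_t-\cM+\Lambda)v_z=t^{-2}\partial_zG_Y-\Lambda_zv$, which is bounded by $CAt^{-2}Z$. On the other hand,
$$
(\partial_t-\cM+\Lambda)(t^{-2}m_0Z)\geq t^{-2}\big(Z-2m_0Z/t-2m_0'Z_z\big)\geq\tfrac12t^{-2}Z.
$$
Using \eqref{unw} again on the boundary, we get $|v_z|\leq CAt^{-2}m_0Z$. In summary,
\begin{equation}\label{pointwise}
|v|\leq CA\ell^{-2}Z,\qquad|v_z|\leq CA\delta t^{-1}Z.
\end{equation}

{\it Step 2. Local norms.} Let $\hat Q_p=(t-2,t)\times(z-1,z+1)$. If $\hat Q_p\not\subset D$, then $W_\ell(p)\leq C$ and \eqref{unw} is enough. Otherwise, put $\varkappa=\ell/t$ and let $|\cdot|_p$ be the norm of $H^3(Q_p)$. Every smooth $w$ satisfies
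\begin{equation}\label{local}
|w_{zz}|_p+(1+\varkappa)|w_z|_p+(1+\varkappa)^2|w|_p\leq C\|(\partial_t-\cL+\Lambda)w\|_{H^3(\hat Q_p)}+C\|w\|_{L^2(\hat Q_p)}.
\end{equation}
Indeed, with $L^2$ in place of $H^3$, this is the interior $W^{2,1}_2$ estimate. For $\varkappa\geq1$ one applies that estimate, as in \cite{Ag}, to $w(t,z)\cos(\varkappa z')$ and the uniformly parabolic operator $\partial_t-\cL-\varkappa^{-2}\Lambda\partial_{z'}^2$. One then differentiates the equation three times on nested rectangles, the derivatives of $\Lambda$ being $O(\varkappa^2)$.

If $\ell\geq t$, the right-hand side of \eqref{local} for $w=v$ is at most $CAt^{-2}Z$. Since $1/t\leq\delta$, we obtain
\begin{equation}\label{all}
(\ell+\ell^2/t)|v|_p+(t+\ell)|v_z|_p+t|v_{zz}|_p\leq CA\delta Z(p).
\end{equation}
If $\ell\leq t$, \eqref{local} gives $|v|_p\leq CA\ell^{-2}Z$. This controls the first term of \eqref{all}, because $1/\ell\leq\sigma\leq\delta$. Testing the equation against a bump function of $z$ and using \eqref{pointwise}, we see that the oscillation of $v$ on $\hat Q_p$ is at most $CA\delta t^{-1}Z$. We then apply \eqref{local} to $w=v-v(p)$, noting that $\Lambda|v(p)|\leq CAt^{-2}Z$. This controls the other terms, so \eqref{all} holds in both cases.

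Finally, $(Xh)_Y=-h_{XY}$, with $XY\in\mathcal H_\ell$ and $\|XY\|_2\leq C\ell$. Hence
$$
\sup_Y\|J_Y\|_{\ell,n}\leq C\e_\ell+C\delta\sup_Y\|G_Y\|_{\ell,n},
$$
and we sum over $\ell$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Suppose that $\|J\|_n\leq4C_0$. Then $h_z$ and $h/(R+z)$ have norm $O(1/T)$, so the two inverses occurring in $G$ are given by Neumann series. Therefore $\|G\|_n\leq C_1$, with $C_1$ independent of $\delta,T,\sigma,n$. If $\delta\leq1/C_1$, Lemma \ref{weighted} gives $\|J\|_n\leq2C_0$. Consequently $\|J\|_{n+1}\leq e^\sigma\|J\|_n\leq4C_0$. By induction, $\|J\|_n\leq2C_0$ for all $n$.

Take $n=\ell$ and $z=0$, and let $t\to+\infty$. We find $|s^\infty_Y|\leq Ce^{-\sigma\ell}$ for every unit $Y\in\mathcal H_\ell$. So the harmonic extension of $s^\infty$ to the unit ball continues to the ball of radius $e^\sigma$, and $s^\infty$ is real analytic.
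\end{proof}

\section{Exponential convergence}\label{s5}

This section contains the proof of Theorem \ref{thm2}. By analyticity, the two shifts coincide everywhere. Call their common value $s$, and let $y=r-R+s(\Theta)$. By \eqref{expansion}, $v=u-\tilde u$ satisfies
\begin{equation}\label{eqv}
v_t=\Delta v+av,\qquad|a-f'(U(y))|\leq C/t,\qquad\|v(t)\|_\infty=O(t^{-n})\ \hbox{ for all }n.
\end{equation}

\subsection{Reduction to the translation mode}

Let $e=\varpi^{1/2}$ be the ground state of $H$. Choose smooth functions with $\chi^2+\chi_1^2=1$, where $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. Define
$$
w=R^{-\frac{N-1}2}e^{c(r-R)/2}v,\qquad E(t)=\int_{\RR^N}w^2dx,\qquad\eta(t,\Theta)=\int\hat v\,\chi(y/\sqrt t)\,e^{cy/2}e(y)\,dy,
$$
where $\hat v$ is $v$ written in the variables $(t,y,\Theta)$. The energy $E$ is finite because $v$ has Gaussian decay, and
$$
\tfrac12E'=-\int\Big(|\nabla w|^2+\big(\tfrac{c^2}4-a\big)w^2\Big)dx+O(t^{-1})E.
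$$
We discard the angular derivatives. On each ray we split $w$ by means of $\chi(y/\sqrt t)$ and $\chi_1(y/\sqrt t)$, at a cost $O(t^{-1})E$. On the support of $\chi_1$ we have $c^2/4-a\geq\mu-o(1)$, since $\mu$ does not exceed the bottom of the essential spectrum. On the support of $\chi$ we have $r/R\to1$, and we use
$$
(H\zeta,\zeta)\geq\mu\|\zeta\|^2-\mu(\zeta,e)^2.
$$
Denoting by $\|\eta\|$ the norm in $L^2(\Sp)$, we obtain
\begin{equation}\label{energy}
\tfrac12E'\leq-(\mu-o(1))E+C\|\eta\|^2.
\end{equation}
As $e^{cy/2}e(y)$ is integrable, \eqref{eqv} shows that $\|\eta\|$ decays faster than any power of $t$. By \eqref{energy}, so does $E$.

For $|y|\leq2\sqrt t$, the smoothness of $s$ gives
$$
\hat v_t=\hat v_{yy}+c\hat v_y+f'(U)\hat v+R^{-2}\Delta_\Theta\hat v+O(\jp y/t)\big(|v|+|\nabla v|+|D^2v|\big).
$$
The function $e^{cy/2}e$ lies in the kernel of the adjoint of $\partial_y^2+c\partial_y+f'(U)$, and $e$ decays exponentially. The Cauchy-Schwarz inequality and interior $W^{2,1}_2$ estimates therefore give
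\begin{equation}\label{eqeta}
\eta_t-R^{-2}\Delta_\Theta\eta=G,\qquad\int_t^{t+1}\|G\|^2\leq\frac C{t^2}\int_{t-1}^{t+1}E.
\end{equation}

\subsection{A Carleman estimate at infinite time}

Fix $0<\gamma<\mu$. For $n\geq\gamma T$, let $\omega=(1+\gamma t/n)^n$ and $\vartheta=\omega'/\omega$. For $t\geq T$ we have
$$
\vartheta\leq\gamma,\qquad\vartheta'\geq-\vartheta/t,\qquad t\vartheta\geq\gamma T/2.
$$
Let $Y\in\mathcal H_\ell$, $\zeta=\omega\eta_Y$ and $\Lambda=\lambda_\ell/R^2$. Then $\zeta'+(\Lambda-\vartheta)\zeta=\omega G_Y$, and $-\Lambda'\geq3\Lambda/(2t)$ if $T$ is large. We square the equation and integrate the cross term by parts. Since $\omega$ is a polynomial, there is no contribution from infinity, and
$$
\int_T^\infty\omega^2G_Y^2\geq\int_T^\infty\big[(\Lambda-\vartheta)^2-\Lambda'+\vartheta'\big]\zeta^2-\Lambda(T)\zeta(T)^2.
$$
If $\gamma T\geq8$, the bracket is at least
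$$
(\Lambda-\vartheta)^2+\frac3{2t}(\Lambda-\vartheta)+\frac\vartheta{2t}\geq\frac\vartheta{2t}-\frac1{t^2}\geq\frac{\gamma T}{8t^2}.
$$
Summing over an orthonormal basis of spherical harmonics and using \eqref{eqeta}, we get
$$
\frac{\gamma T}8\int_T^\infty\frac{\omega^2}{t^2}\|\eta\|^2\leq C\int_T^\infty\frac{\omega^2}{t^2}E+C_T.
$$
On the other hand, \eqref{energy} and $\vartheta\leq\gamma<\mu$ give
$$
\int_T^\infty\frac{\omega^2}{t^2}E\leq C\int_T^\infty\frac{\omega^2}{t^2}\|\eta\|^2+C_T.
$$
All these integrals are finite. The constant $C$ is independent of $T$ and $n$, and $C_T$ is independent of $n$ because $\omega\leq e^{\gamma t}$. We fix $T$ large, absorb, and let $n\to\infty$. This gives
$$
\int_T^\infty t^{-2}e^{2\gamma t}E(t)\,dt<\infty.
$$

Since $\gamma<\mu$ is arbitrary, interior estimates yield $|v|\leq Ce^{-\gamma t}$ in $\{y\geq-M\}$, for every $\gamma<\mu$ and every $M$. If also $\gamma<|f'(1)|$, then $a\leq-\gamma$ in $\{y\leq-M\}$ for $M$ and $t$ large. The maximum principle extends the bound to that region. This proves the first part of Theorem \ref{thm2}.

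\subsection{Optimality of the exponent}

We first check that the shift depends continuously on the datum in $L^1$. By \eqref{known} and parabolic regularity, $u_t+cU'(y)\to0$ uniformly. So, as in \cite{FM}, if $K$ and then $T$ are large, the functions
$$
u\big(t\pm K\e(1-e^{-\nu(t-T)}),x\big)\pm\e e^{-\nu(t-T)}
$$
are super- and subsolutions for $t\geq T$ and all small $\e$. A solution that is $\e$-close to $u$ at time $T$ therefore has a shift within $cK\e$ of that of $u$. Continuity follows.

Let $\tilde u_0=\un_{B_{R_1}}+\frac12\un_{B_{R_1+1}\setminus B_{R_1}}$. By comparison and continuity, there is $\rho\in[R_1,R_1+1]$ such that $u_0=\un_{B_\rho}$ has the same constant shift as $\tilde u_0$. Let $v=u-\tilde u$. Let $v_+$ and $v_-$ solve the linear equation in \eqref{eqv}, with the positive and negative parts of $v(0)$ as data. The computation leading to \eqref{energy}, with $H\geq0$ in place of the spectral gap, gives $E'\leq o(1)E$ for these two solutions. As above, it follows that $v_\pm\leq C_\e e^{\e t}$ for every $\e>0$.

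Set $\Xi=r^{-(N-1)/2}e^{-\dot Ry/2}$. For bounded $y$ and any function $\zeta(y)$, we have
\begin{equation}\label{Xi}
(\partial_t-\Delta-a)(\Xi\zeta)=\Xi\,\big(H\zeta+o(1)\zeta\big).
\end{equation}
Let $\zeta_1$ be the principal Dirichlet eigenfunction of $H$ on a long interval. Then $e^{-\e t}\Xi\zeta_1$ is a subsolution for large $t$. Since $v$ decays exponentially, $v(0)$ must change sign. So $R_1<\rho<R_1+1$.

On the set $\{|x|<|x'|\}\subset\RR^{2N}$, consider
$$
\mathcal D(t,x,x')=v_+(x)v_-(x')-v_-(x)v_+(x')=v(x)v_-(x')-v_-(x)v(x').
$$
It solves $\mathcal D_t=(\Delta_x+\Delta_{x'}+a(t,x)+a(t,x'))\mathcal D$ and vanishes on $|x|=|x'|$. At $t=0$ it is nonnegative and not identically zero. Hence $\mathcal D>0$ for $t>0$.

The Dirichlet spectrum of $H_y+H_{y'}$ on $\{y<y'\}$ is its spectrum on antisymmetric functions, which starts at $\mu$. So some smooth domain compactly contained in $\{y<y'\}$ has a principal Dirichlet eigenfunction $\zeta_2$ with eigenvalue less than $\mu+\e$. Let also $\zeta_0$ be the principal Dirichlet eigenfunction of $-\Delta$ in a large ball, where $a\to f'(1)$. By \eqref{Xi}, the functions
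$$
e^{-(\mu+\e)t}\,\Xi(t,x)\,\Xi(t,x')\,\zeta_2(y,y')\qquad\hbox{and}\qquad e^{-(|f'(1)|+\e)t}\,\zeta_0(x)\,\Xi(t,x')\,\zeta_1(y')
$$
are subsolutions of the equation of $\mathcal D$ for large $t$. Thus $\sup\mathcal D\geq C^{-1}t^{1-N}e^{-(\gamma_*+\e)t}$. Since $\mathcal D\leq C_\e e^{\e t}\|v(t)\|_\infty$, the proof of Theorem \ref{thm2} is complete. \hfill$\Box$

\section{Non-radial data with a constant shift}\label{s6}

In this section $f(u)=u(u-\theta)(1-u)$, so that $c=(1-2\theta)/\sqrt2$ is small. We translate the wave so that $U(z)=(1+e^{z/\sqrt2})^{-1}$. A constant is called \emph{absolute} if it depends on no parameter, and $c$ is taken smaller than an absolute constant. The constants $C$ may depend on $\theta$, $N$ and $R_1$, but never on the degree $\ell$ or on the time $n$ introduced below.

\subsection{Reduction to a linear problem}

Let $\bar u$ be the radial solution with datum $\bar u_0$, and let $V=f'(\bar u)$. Apply \eqref{expansion} to first order; here $s^\infty$ and $h_1$ are constants. We find a smooth function $S(t)$ such that $\bar u=U(r-S(t))+O(t^{-2})$. Modifying $S$ for bounded times, we may assume that $S(0)=0$ and $c/2\leq\dot S\leq2c$. With $z=r-S(t)$ and $V_0=f'(U(z))$, we then have
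\begin{equation}\label{V0}
\|V-V_0\|_\infty\leq C(1+t)^{-2},\qquad\Big|V_0+\frac12-\frac34\,\mathrm{sech}^2\frac z{2\sqrt2}\Big|\leq c.
\end{equation}
The P\"oschl-Teller operator $-\partial_z^2+\frac12-\frac34\,\mathrm{sech}^2(z/(2\sqrt2))$ has spectrum $\{0,\frac38\}\cup[\frac12,\infty)$. Its normalised ground state $e_0$ is proportional to $U(1-U)$.

Write $(w,\psi)=\int_0^\infty w\psi\,r^{N-1}dr$, and let $\un_*$ be the indicator of $[R_2-1,R_2)$. The restriction of the Laplacian to degree $\ell$ is
$$
\Delta_\ell=\partial_r^2+\frac{N-1}r\partial_r-\frac{\lambda_\ell}{r^2}.
$$
Let $I_d(r)$ be the radial solution of $\Delta I=I/100$ in $\RR^d$ with $I(0)=1$. Its power series shows that it decreases with $d$, and that $1\leq I_d\leq e^{r/10}$. Define
$$
\Phi_i=(1+i)(r/R_2)^iI_{N+2i},\qquad|w|_\ell=\max_{i\leq\ell}\,(|w|,\Phi_i)+\sup_{r>0}\,\max(1,r/R_2)^\ell|w(r)|.
$$
We shall use three properties of these norms.

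(a) If $w$ is supported in $[0,R_2]$, then $|w|_\ell\leq C\|w\|_\infty$.

(b) If $i\leq j$ and $\ell\leq i+j$, then $|w_1w_2|_\ell\leq2|w_1|_j|w_2|_i$. This is because $\Phi_m\leq2\max(1,r/R_2)^i\,\Phi_j$ for $j<m\leq i+j$.

(c) We have $|e^{t\Delta_\ell}w|_\ell\leq e^{t/100}|w|_\ell$. This is because $\Delta_\ell\Phi_i\leq\Phi_i/100$ for $i\leq\ell$, while $\Delta_\ell1\leq0$ and $\Delta_\ell r^{-\ell}\leq0$.

\begin{proposition}\label{control}
For each $\ell$ there is a linear form $\alpha_\ell(w_0,F)$ such that the solution of
\begin{equation}\label{mode}
w_t-\Delta_\ell w-Vw=F,\qquad w(0)=w_0+\alpha\un_*,
\end{equation}
with $\alpha=\alpha_\ell(w_0,F)$ satisfies
$$
|\alpha|+\sup_{t\geq0}e^{0.3t}|w(t)|_\ell\leq CA,\qquad\hbox{where }A=|w_0|_\ell+\sup_{t\geq0}e^{0.6t}|F(t)|_\ell.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
The difference $v=u-\bar u$ must solve
$$
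v_t-\Delta v-Vv=(1+\theta-3\bar u)v^2-v^3.
$$
Let $\|\cdot\|_\gamma$ be the norm \eqref{norm} built on $\sup_te^{\gamma t}|w(t)|_\ell$. By (b) and Lemma \ref{product}, $\|v_1v_2\|_{0.6}\leq C\|v_1\|_{0.3}\|v_2\|_{0.3}$. Multiplication by a bounded function of $(t,r)$ is bounded for these norms.

Given $F$, apply Proposition \ref{control} to $((v_0)_Y,F_Y)$ for each spherical harmonic $Y$. By linearity, this defines a function $\alpha\in C(\Sp)$ and a solution $v$ of $v_t-\Delta v-Vv=F$ with $v(0)=v_0+\alpha\un_*$. By (a),
$$
\|\alpha\|_\infty+\|v\|_{0.3}\leq C\|v_0\|_{C^{2N+2}}+C\|F\|_{0.6}.
$$
For small $v_0$, the contraction principle then solves the nonlinear equation in a small ball of the norm $\|\cdot\|_{0.3}$. The datum $u_0$ is admissible because $v_0$ and $\alpha$ are small. The function $\bar u+v$ is the corresponding solution, and $\|v(t)\|_\infty\leq Ce^{-0.3t}$. So the two shifts are equal.

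If $v_0$ is not radial, neither is $u_0$. Its support is $\overline{B_{R_2}}$, which rules out any other centre of symmetry.
\end{proof}

To prove Proposition \ref{control}, we fix $\ell$ and a time $n$ that is large in terms of $\ell$. Let $\psi>0$ solve the adjoint problem
$$
-\psi_t=\Delta_\ell\psi+V\psi\quad(0\leq t<n),\qquad\psi(n,r)=r^\ell e_0(r-S(n)).
$$
We shall choose $\alpha$ so that $(w(n),\psi(n))=0$. The next lemma bounds this $\alpha$, and the following one shows that $w$ then decays.

\subsection{The size of the control}

\begin{lemma}\label{adjoint}
For $0\leq t\leq n/2$ we have $\psi(t,r)\leq Ce^{0.55t}\,\Phi_\ell(r)\,(\un_*,\psi(0))$.
\end{lemma}

\begin{proof}
By \eqref{V0} and the maximum principle, replacing $V$ by $V_0$ changes $\psi$ by a factor bounded above and below. We make this replacement. Then $\psi=r^\ell p$, where $p$ is a radial solution of $-p_t=\Delta p+V_0p$ in $\RR^d$, with $d=N+2\ell$.

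{\it Step 1. There is an absolute constant $K$ such that}
\begin{equation}\label{step1}
p(t,r)\leq e^{K(S(t)+20)}I_d(r)\,p(t,0)\qquad\hbox{if }d\geq3.
\end{equation}
Let $\sigma(z)=(1+e^{z/20})^{-1}$, so that $|\sigma''|\leq|\sigma'|/20$. Set
$$
Z=I_d(r)\exp\Big(K\int_0^r\sigma(r'-S)\,dr'\Big),\qquad\beta=\frac{2I_d'}{I_d}+\frac{d-1}r.
$$
We have $\beta'+\frac12\beta^2=\frac1{50}+\frac{(d-1)(d-3)}{2r^2}$. The right-hand side is nonincreasing, so $\beta''+\beta\beta'\leq0$. Since $\beta'<0$ near $0$, we get $\beta'<0$ everywhere, and then $\beta\geq1/10$. Hence $\Gamma=(Z_t+\Delta Z+V_0Z)/Z$ satisfies
$$
\Gamma_r=K\big[-\dot S\sigma'+\sigma''+(\beta\sigma)'+2K\sigma\sigma'\big]+\partial_rV_0\leq K\big(2c-\tfrac1{20}\big)|\sigma'|+|\partial_rV_0|.
$$
This is nonpositive for a large absolute $K$.

The ratio $\varrho=p/Z$ solves $-\varrho_t=\Delta\varrho+2(Z_r/Z)\varrho_r+\Gamma\varrho$. Therefore $\varrho_r$ is a subsolution of a backward linear equation whose zeroth order coefficient is bounded above. We have $\varrho_r\leq0$ at $r=0$. We also have $\varrho_r\leq0$ at $t=n$, because $e_0'/e_0\leq K\sigma$. Thus $\varrho_r\leq0$ everywhere, which gives \eqref{step1}.

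If $d=2$, the same argument works with $e^{r/20}$ in place of $I_d$ and $\beta=\frac1{10}+\frac1r$; the additional term in $\Gamma_r$ is negative. Since $e^{r/20}\leq CI_2$, \eqref{step1} holds in this case up to a constant factor.

{\it Step 2. A rough bound at the origin.} Put $\hat p=e^{-\theta t}p$ and $m(t)=\hat p(t,0)$. Then $-\hat p_t=\Delta\hat p+W\hat p$, where $W=U(2+2\theta-3U)$ satisfies
$$
-2c\leq W\leq1,\qquad|W|\leq3U(z).
$$
Let $P_\tau$ be the heat semigroup of $\RR^d$. For $\varphi\geq0$ and $\tau\leq\tau'$,
\begin{equation}\label{heat}
P_\tau\varphi(0)\leq(\tau'/\tau)^{d/2}P_{\tau'}\varphi(0).
\end{equation}
Taking $\tau=t/100$, we deduce that, for $t\leq n/2$,
\begin{equation}\label{rough}
m(t)\leq e^\tau P_\tau[\hat p(t+\tau)](0)\leq e^\tau101^{d/2}P_{t+\tau}[\hat p(t+\tau)](0)\leq e^{3d+t/50}m(0).
\end{equation}

{\it Step 3. We have $m(t)\leq Ce^{0.03t}m(0)$ for $t\leq n/2$.} By \eqref{rough}, we may assume that $d$ is large and $t\leq300d$. Let $t_*=600d\leq n/2$ and $r_*(s)=S(s)+2\ln d$. Let $p^\flat$ solve the equation of $\hat p$ with $W$ replaced by $W^\flat=W\un_{\{r\leq r_*\}}$, and with $p^\flat(t_*)=\hat p(t_*)$. Since $|W-W^\flat|\leq3/d$, the ratio $p^\flat/\hat p$ lies between two absolute constants on $[0,t_*]$. By \eqref{step1} and \eqref{rough}, there is an absolute $C_1$ such that
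$$
p^\flat(s,r)\leq C_1^d\,m(0)\qquad\hbox{for }s\leq t_*,\ r\leq r_*(s).
$$

Now let $\tau=1+t/100$ and $\mathcal Z(t)=P_{t_*-t}[\hat p(t_*)](0)$. Duhamel's formula reads
$$
P_\tau[p^\flat(t+\tau)](0)-\mathcal Z(t)=\int_{t+\tau}^{t_*}P_{s-t}[W^\flat p^\flat(s)](0)\,ds.
$$
In the integral, $s-t\geq\max(1,s/101)$. Bounding the heat kernel by its maximum, we get
$$
P_{s-t}\un_{B_{r_*(s)}}(0)\leq\Big(\frac{e\,r_*(s)^2}{2d(s-t)}\Big)^{d/2},\qquad\frac{r_*(s)^2}{d(s-t)}\leq5\cdot10^5c^2+\frac{8\ln^2d}d.
$$
So, if $c$ is small and $d$ is large, the integral is at most $m(0)$ in absolute value.

For $t=0$ this gives $\mathcal Z(0)\leq Cm(0)$. By \eqref{heat}, $\mathcal Z(t)\leq e^{t/600}\mathcal Z(0)$. Finally,
$$
m(t)\leq Ce^\tau P_\tau[p^\flat(t+\tau)](0)\leq Ce^{t/100}\big(\mathcal Z(t)+m(0)\big)\leq Ce^{0.03t}m(0).
$$

{\it Step 4. Conclusion.} For an even function $\varphi\geq0$ we have $P_1\varphi(x)\geq e^{-|x|^2/4}P_1\varphi(0)$. Since $|V_0|\leq1$, it follows that $p(0,r)\geq e^{-2-r^2/4}m(0)$. Hence
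$$
(\un_*,\psi(0))\geq C^{-1}m(0)R_2^\ell/(1+\ell).
$$
By Steps 1 and 3, $\psi\leq Ce^{(\theta+0.03+2Kc)t}r^\ell I_d\,m(0)$. This proves the lemma.
\end{proof}

\subsection{Decay of the controlled solution}

\begin{lemma}\label{decay}
Let $w$ solve $w_t-\Delta_\ell w-Vw=F$, and assume that
$$
|w(0)|_\ell\leq A,\qquad|F(t)|_\ell\leq Ae^{-0.6t},\qquad(w(n),\psi(n))=0.
$$
Then $|w(t)|_\ell\leq CAe^{-0.3t}$ on $[0,n]$.
\end{lemma}

\begin{proof}
Fix an absolute $M$ such that $V_0\leq-0.45$ for $|z|\geq M$. Define $t_1$ by $S(t_1)=\e_1\max(\ell,\ell_0)$. Here $\e_1$ is a small absolute constant, chosen before $c$, and $\ell_0$ is a large constant, chosen after $c$.

{\it Step 1. The interval $[0,t_1]$.} We claim that the evolution operator from time $s$ to time $t\leq t_1$ has norm at most $Ce^{-0.4(t-s)}$ for $|\cdot|_\ell$. For $\ell\leq\ell_0$ the interval is bounded, and the claim follows from (c). Let $\ell>\ell_0$. By \eqref{V0} and Gronwall's lemma, we may replace $V$ by $V_0$.

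Fix a function $\zeta(z)$ with $1\leq\zeta\leq2$, $\zeta'<0$ and $|\zeta'|+|\zeta''|\leq0.01$. For $i\leq\ell$,
$$
\frac{(\partial_t+\Delta_\ell+V_0)(e^{0.4t}\Phi_i\zeta)}{e^{0.4t}\Phi_i}=\zeta''+\Big(\frac{2\Phi_i'}{\Phi_i}+\frac{N-1}r-\dot S\Big)\zeta'+\Big(0.41+V_0-\frac{\lambda_\ell-\lambda_i}{r^2}\Big)\zeta.
$$
This is negative for $|z|\geq M$. For $|z|\leq M$ we have $r\leq2\e_1\ell$. If $i\geq\ell/2$, then $2\Phi_i'/\Phi_i\geq1/(2\e_1)$. If $i<\ell/2$, then $(\lambda_\ell-\lambda_i)/r^2\geq1/(8\e_1^2)$. So the expression is negative there too, when $\e_1$ is small. This controls $(|w|,\Phi_i)$.

In the same way, $e^{-0.4t}$ and $e^{-0.4t}r^{-\ell}(3-\zeta)$ are supersolutions of $\partial_t-\Delta_\ell-V_0$. For $|z|\leq M$, this comes from the term $\lambda_\ell/r^2$ for the first function, and from the term $(2\ell-N+1)|\zeta'|/r$ for the second. These two functions control the supremum in $|w|_\ell$. The claim follows, and therefore $|w(t)|_\ell\leq CAe^{-0.4t}$ on $[0,t_1]$.

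{\it Step 2. An $L^2$ bound on $[t_1,n]$.} Let $r_1=S(t_1)/2$ and $\Lambda=\lambda_\ell/S^2$, so that $\Lambda\leq2/\e_1^2$. With $\chi$ as in Section \ref{s5}, set
$$
\tilde w=\Big(\frac{\min(r,r_1)}{R_2}\Big)^\ell w,\qquad E=(\tilde w,\tilde w)^{1/2},\qquad\eta=\int\tilde w\,\chi(z/\sqrt S)\,e_0(z)\,r^{\frac{N-1}2}dr.
$$
Note that $|\eta|\leq E\leq|w|_\ell$. Since $\ell^2\leq\lambda_\ell$,
$$
EE'\leq-\int\Big(\tilde w_r^2+\big(\lambda_\ell r^{-2}\un_{\{r>r_1\}}-V\big)\tilde w^2\Big)r^{N-1}dr+E|F|_\ell.
$$
We split $\tilde w$ by means of $\chi$ and $\chi_1$ as in Section \ref{s5}, and use \eqref{V0} and the spectral gap $3/8$. We also test the equation against the function defining $\eta$. The errors in both computations are bounded by an absolute multiple of $c$, plus a quantity that tends to $0$ as $\ell_0\to\infty$. So, with $\e=10^{-4}$,
$$
EE'\leq-(\tfrac38-\e)E^2+(\tfrac38-\Lambda)\eta^2+E|F|_\ell,\qquad|\eta'+\Lambda\eta|\leq\e E+|F|_\ell.
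$$

Let $t_2\geq t_1$ be the first time at which $\Lambda\leq0.34$. On $[t_1,t_2]$ we have $E'\leq-0.33E+|F|_\ell$. Hence $E\leq CAe^{-0.33t}$ on this interval.

The condition $(w(n),\psi(n))=0$ says that $r^{(N-1)/2}\tilde w(n)$ is orthogonal in $L^2(dr)$ to $\max(1,r/r_1)^\ell r^{(N-1)/2}e_0(z)$. After normalisation, this last function differs from $\chi e_0$ by $o(1)$ in $L^2$ as $n\to\infty$. Hence $|\eta(n)|\leq\e E(n)$.

Let $E^*$, $\eta^*$ and $F^*$ be the suprema on $[t_2,n]$ of $E$, $|\eta|$ and $|F|_\ell$, each multiplied by $e^{0.36(t-t_2)}$. Integrating the inequality for $E$ forwards and the one for $\eta$ backwards, we get
$$
E^*\leq E(t_2)+100(\eta^*+F^*),\qquad\eta^*\leq51\e E^*+50F^*.
$$
Thus $E^*\leq C(E(t_2)+F^*)$, and $E\leq CAe^{-0.33t}$ on all of $[t_1,n]$.

{\it Step 3. Return to the norm $|\cdot|_\ell$.} For $t\geq t_1$, the function $V^+=(V+0.44)_+$ is supported in $|z|\leq M$. Near this set the coefficients of the equation are bounded uniformly in $\ell$. Interior estimates therefore give, for $t\geq t_1+1$,
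$$
\sup_{|z|\leq M}|w|\leq CA(R_2/r_1)^\ell e^{-0.33t}.
$$
Since $\ell/r_1\leq2/\e_1$, we have $((S+M)/r_1)^\ell\leq Ce^{2S/\e_1}$. Using also $\ell\leq S/\e_1$ and $S\leq2ct$, we obtain
$$
|V^+w|_\ell\leq CA(1+\ell)S^Ne^{S/10}e^{2S/\e_1}e^{-0.33t}\leq CAe^{-0.31t}
$$
if $c$ is small. On $[t_1,t_1+1]$, this bound follows from Step 1 and (c). Finally, $V-V^+\leq-0.44$. So (c) and Duhamel's formula on $[t_1,n]$, with source $V^+w+F$, give the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{control}]
Let $\Psi_n=\psi/(\un_*,\psi(0))$, and
$$
\alpha^n=-(w_0,\Psi_n(0))-\int_0^{n/2}(F(t),\Psi_n(t))\,dt.
$$
By Lemma \ref{adjoint}, $|\alpha^n|\leq CA$. Let $w^n$ solve \eqref{mode} with $\alpha=\alpha^n$ and with source $F\un_{\{t\leq n/2\}}$. By duality, $(w^n(n),\psi(n))=0$. Lemma \ref{decay} then gives $|w^n(t)|_\ell\leq CAe^{-0.3t}$ on $[0,n]$.

By Lemma \ref{adjoint} and parabolic regularity, $\Psi_n$ converges locally uniformly along a sequence $n\to\infty$ that does not depend on $(w_0,F)$. Along this sequence $\alpha^n$ converges, by dominated convergence, to a linear form $\alpha_\ell(w_0,F)$. The estimates pass to the limit.
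\end{proof}

\section{Further questions and final remarks}\label{s7}

Theorems \ref{thm1} and \ref{thm2} hold under the same assumptions as \eqref{known}. Theorem \ref{thm3} is proved only for nearly balanced cubic nonlinearities. This suffices to show that a non-radial datum may have a constant shift, but we have not been able to decide whether such data exist for every bistable $f$. Our argument uses that $f$ is a polynomial, that $c$ is small, and that twice the spectral gap exceeds $|f'(0)|$. These properties keep the quadratic interaction of two high harmonics within reach of a compactly supported control.

By Theorem \ref{thm2}, the classes of admissible solutions modulo exponentially small terms correspond one to one to their shifts, which are analytic functions on the sphere. We do not know which analytic functions occur.

Finally, we have not treated ignition nonlinearities. The condition $f'(0)<0$ enters our proofs from Lemma \ref{phase} onwards, so exponential weights would be needed ahead of the front.

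\end{document}
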